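# Advice Bits versus Random Bits in Online Computation with Untrusted Advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelopoulos, Dürr, Jin, Kamali and Renault studied how the consistency–robustness tradeoff of online bidding depends on the number of untrusted advice bits. The optimal tradeoff is now known for deterministic algorithms, and for algorithms with both unlimited advice and unlimited randomness. We treat the cases in between. With unlimited advice, we determine the exact Pareto frontier for every number of random bits. With $k$ advice bits and any positive or infinite number of random bits, we determine the optimal consistency up to $O(2^{-k})$. Above the minimum robustness, the price of limited advice is an explicit constant times $k2^{-k}$, whereas it is $\Theta(2^{-k})$ for deterministic algorithms. We also show that for list update the tradeoff disappears once a constant amount of advice is allowed.

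## 1. Introduction

### 1.1 The model

In online bidding a target $u\ge1$ is hidden. A deterministic strategy is a sequence of positive bids tending to infinity. It pays the sum of its bids up to and including the first one that is at least $u$.

An *$N$-strategy* chooses uniformly from a list of $N$ deterministic strategies, so $\ell$ random bits correspond to $N=2^\ell$. An *$\infty$-strategy* is an arbitrary distribution over deterministic strategies. An algorithm with $K=2^k$ advice values is a family $X_1,\dots,X_K$ of $N$-strategies. As in [1], its *consistency* (trusted ratio) and *robustness* (untrusted ratio) are
$$\sup_u\inf_j\frac{\mathbb E\,\mathrm{cost}(X_j,u)}u\qquad\text{and}\qquad\sup_u\sup_j\frac{\mathbb E\,\mathrm{cost}(X_j,u)}u .$$
Let $C(R;N,K)$ be the infimum of the consistency over algorithms of robustness at most $R$. For $K=\infty$ the advice may be $u$ itself. We do not need $N$ or $K$ to be powers of two.

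### 1.2 Best previous results

For $R\ge 4$, let $\rho_1\le\rho_2$ be the roots of $\rho^2=R(\rho-1)$.

* **Deterministic, unlimited advice.** $C(R;1,\infty)=\rho_1$ [1].
* **Deterministic, limited advice.**
$$C(R;1,K)=\min_{\rho\in[\rho_1,\rho_2]}\frac{\rho^{1+1/K}}{\rho-1}=\rho_1+\Theta(1/K).$$
The upper bound is from [1], which also proved $C(4;1,K)\ge2+1/(3K)$. The matching lower bound is due to Angelopoulos, Arsénio and Kamali [2], in the language of contract scheduling; see also [3].
* **Unlimited randomness and advice.** Following earlier bounds such as [4], Lee, Lee, Lee, Shin and Yun [5] determined $C(R;\infty,\infty)$. Write $R=e^s/s$ with $s\le1$. The value is $(e^s-1)/s$ if $s\le\ln2$. Otherwise it is $\xi/s$, where $\xi\in[1,e]$ solves $\xi(2-\ln\xi)=e^s$. Independently, Degryse, Zaakour, Dürr and Angelopoulos [6] obtained this upper bound and proved it optimal for $R\ge2/\ln2$.
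* **Limited randomness.** One algorithm with a single random bit appears in [1], with no lower bound. Without advice, the value of a limited number of random bits was recently determined for the related problem of search on a line [7].

To our knowledge, no tight tradeoff was known for $1<N<\infty$, or for randomized algorithms with $1<K<\infty$.

### 1.3 New results

For finite $N$, put $h=1/N$ and $\mathbb T=h\mathbb Z$, and use the convention
$$\int_a^b f(x)\,dx:=h\sum_{x\in\mathbb T\cap(a,b]}f(x).$$
For $N=\infty$, put $h=0$ and $\mathbb T=\mathbb R$, and use the ordinary integral. For $s>0$ define
$$\sigma_s=\frac{e^{sh}-1}h\quad(\sigma_s=s\text{ if }h=0),\qquad r(s)=\frac{e^{s(1+h)}}{\sigma_s}.$$
Since $(\ln r)'=1-1/\sigma_s$, the minimum of $r$ is attained where $\sigma_s=1$. It equals $R_N=(1+1/N)^{N+1}$, with $R_\infty=e$. Robustness below $R_N$ is impossible (Section 3).

For $R\ge R_N$, let $\alpha\le\beta$ be the solutions of $r(s)=R$, and put $\sigma=\sigma_\alpha\le1$. Define
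$$\Psi(c)=\int_0^1\max\{e^{\alpha x},\sigma c\}\,dx,\qquad C_*=\min\{c:\Psi(c)\le c\}.$$
If $R>R_N$, then $\sigma<1$ and $C_*$ is the unique fixed point of the $\sigma$-Lipschitz map $\Psi$. If $R=R_N$, then $C_*=e^\alpha$.

**Theorem 1 (any number of random bits).** *For every $1\le N\le\infty$ and $R\ge R_N$, we have $C(R;N,\infty)=C_*$.*

For finite $N$ this has an elementary form. If $q$ is the smaller root above $1$ of $q^{N+1}=NR(q-1)$, the optimal consistency is the least solution of
$$C=\frac1N\sum_{i=1}^N\max\{q^i,\;N(q-1)C\}.$$
The cases $N=1$ and $N=\infty$ recover the theorems of [1] and [5]. At robustness $4$ the values are as follows.

| random bits | 0 | 1 | 2 | unlimited |
|---|---|---|---|---|
| optimal consistency | $2$ | $(5-\sqrt5)/2\approx1.382$ | $\approx1.280$ | $\approx1.202$ |

Our main result limits the advice as well. For $R>R_N$ put
$$\Lambda=\frac{\beta+\theta\alpha}{\beta-\alpha},\qquad
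\theta=\begin{cases}0&\text{if }\sigma C_*<e^{\alpha h},\\ 1/2&\text{if }N=\infty\text{ and }\sigma C_*=1,\\ 1&\text{otherwise.}\end{cases}$$
For $N=\infty$ the three cases are $R>2/\ln2$, $R=2/\ln2$ and $R<2/\ln2$.

**Theorem 2 (advice bits and random bits).** *For every $2\le N\le\infty$ and $R>R_N$,*
$$C(R;N,K)=C_*\Bigl(1+\Lambda\,\frac{\ln K}K\Bigr)+O_{R,N}\Bigl(\frac1K\Bigr).$$

Hence the number of advice bits necessary and sufficient for consistency $C_*+\varepsilon$ is
$$\Bigl\lceil\log_2\tfrac1\varepsilon+\log_2\ln\tfrac1\varepsilon+\log_2(C_*\Lambda)+o(1)\Bigr\rceil .$$
The second term is absent for deterministic algorithms and appears with the first random bit. As an example, at robustness $4$ the optimal deterministic consistency is $2^{1+1/K}$. With one random bit it becomes $1.381\ldots+(1.990\ldots)\frac{\ln K}K+O(\frac1K)$.

Near the minimum robustness we obtain the exact value for each $K$.

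**Theorem 3.** *Let $N,K$ be finite, let $R\ge R_N$, and put $\Gamma=\min_{s\in[\alpha,\beta]}e^{s(1+h/K)}/\sigma_s$. Then $C(R;N,K)\le\Gamma$, with equality whenever $\Gamma>Re^{-\alpha h}$. This condition holds on an interval of values of $R$ starting at $R_N$. In particular,*
$$C(R_N;N,K)=(1+1/N)^{N+1/K}.$$

For $N\ge2$ and fixed $K$ outside this range, we do not determine the exact value.

Finally, Section 8 improves the list update guarantee of [1], which ranges from $(5/3,\,5/2)$ to $(2,\,30/13)$, to $(1.6+\varepsilon,\,2)$. This uses more than the two advice bits of [1], but still a number independent of the request sequence.

**Techniques.** The representation of a randomized strategy by a profile comes from [5, 6]. Discretized profile constraints appear in [6], and monotone iteration is used in [5]. Our main tool is a pair of monotone quantities, one for each root of $r(s)=R$. They show that the targets on which a single strategy is within $\varepsilon$ of optimal form short clusters, at logarithmic distance about $\Lambda\ln(1/\varepsilon)$ or more from each other. They also give the matching construction.

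In Sections 2–7, all time variables lie in $\mathbb T$. Constants in $O(\cdot)$, $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $R$ and $N$.

## 2. Profiles

A *profile* is a locally bounded measurable function $B:\mathbb T\to[0,\infty)$ for which $F(t)=\int_{-\infty}^tB$ is finite, of one of two kinds:

* a *two-sided* profile is positive everywhere;
* a *one-sided* profile is $0$ for $t\le0$ and at least $1$ for $t>0$.

Put
$$G(t)=F(t+1),\qquad D(t)=RB(t)-G(t).$$
The profile is *robust* if $D(t)\ge0$ wherever $B(t)>0$. The profile $e^{st}$ has $G(t)=r(s)e^{st}$, so it is robust exactly when $s\in[\alpha,\beta]$.

**Lemma 4.** *(a) Let $B$ be a robust two-sided profile tending to $0$ at $-\infty$ and to $\infty$ at $+\infty$. There is an $N$-strategy of robustness at most $R$ whose expected cost on $u$ is at most $G(t)$ whenever $B\ge u$ on $(t,t+1]$.*

*(b) For every $N$-strategy of robustness at most $R$, there are a nondecreasing robust one-sided profile $B$ and a nondecreasing map $\tau:[1,\infty)\to\mathbb T$ with $\tau(1)=0$ such that*
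$$B(x)\ge u\ \text{ for }x>\tau(u),\qquad u\le G(\tau(u))\le\mathbb E\,\mathrm{cost}(u).$$

*Proof.* (a) Choose $U$ uniformly in $\mathbb T\cap(0,1]$. Bid $B(U+i)$ for $i\in\mathbb Z$ in order, skipping values below $1$. Exactly one $U+i$ lies in $(t,t+1]$. If $B\ge u$ there, the bidding stops by that index, so the expected cost is at most $F(t+1)$.

For robustness take $t=\sup\{x:B(x)<u\}$. Then $G(t)\le Ru$, because either the supremum is attained or $G$ is continuous.

(b) Delete bids below $1$ and bids that do not exceed all earlier ones. This increases no cost. Let $\mu(S)$ be the expected number of bids in the set $S$. Put
$$\tau(u)=\mu[1,u),\qquad B(t)=\inf\{v:\mu[1,v]\ge t\}\quad(t>0).$$
Note that $\tau(u)\le Ru$ is finite. For finite $N$, $B(jh)$ is the $j$th smallest of all the bids in the $N$ sequences.

The bids below $u$ are all paid, and they contribute $F(\tau(u))$ in expectation. The law of the successful bid is a probability measure on $[u,\infty)$ bounded above by $\mu$. Its mean is therefore at least the mean of the lowest unit of $\mu$-mass in $[u,\infty)$, which is $\int_{\tau(u)}^{\tau(u)+1}B\ge u$. This proves the displayed inequalities.

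Finally, $u>B(t)$ implies $\tau(u)\ge t$ and hence $G(t)\le Ru$. Letting $u\downarrow B(t)$ shows that $B$ is robust. ∎

## 3. Two monotone quantities

Throughout this section $B$ is a robust profile, and $t\ge0$ if it is one-sided.

**Lemma 5.** *We have $R\ge R_N$, the function $H(t)=e^{-\alpha t}G(t)$ is nondecreasing, and $G(t+1)\lesssim G(t)$.*

*Proof.* Let $\gamma\ge0$ be the largest number such that $e^{-\gamma t}F(t)$ is nondecreasing on $\{B>0\}$. On that set,
$$B(t)\ge F(t+1)/R\ge e^\gamma F(t)/R.$$
By maximality of $\gamma$, this gives $e^{-\gamma h}\le1-he^\gamma/R$ for finite $N$, and $\gamma\ge e^\gamma/R$ for $N=\infty$. In both cases $\gamma>0$ and $r(\gamma)\le R$. Hence $R\ge R_N$ and $\gamma\ge\alpha$.

For finite $N$, we have $G(t+1)\le RB(t+1)\le NR\,G(t)$. For $N=\infty$, apply $G(t)\ge\int_{t+1/2}^{t+1}B\ge G(t+\frac12)/(2R)$ twice. ∎

In Lemma 4(b) we have $G(0)\le R$ and $u\le G(\tau(u))$. So Lemma 5 shows that $\tau(u)\to\infty$ as $u\to\infty$, uniformly over strategies of robustness at most $R$.

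For $s\in\{\alpha,\beta\}$ define
$$I_s(t)=G(t)-\int_0^1e^{s(1+h-x)}B(t+x)\,dx,\qquad Q=I_\alpha,\qquad P=-I_\beta .$$
Since $e^{s(1+h)}=R\sigma_s$, direct calculation gives $I_s(t)-e^{sh}I_s(t-h)=h\sigma_sD(t)$ for finite $N$. For $N=\infty$ it gives $I_s'-sI_s=sD$ almost everywhere. Hence, for $t\le t'$,
$$e^{-st'}I_s(t')=e^{-st}I_s(t)+\sigma_s\int_t^{t'}e^{-sx}D(x)\,dx.\tag{1}$$
Thus $e^{-\alpha t}Q(t)$ is nondecreasing and $e^{-\beta t}P(t)$ is nonincreasing. Both are constant across intervals on which $D=0$.

We have $\int_0^1B(t+x)\,dx\le G(t)$, and $B(t+x)\ge G(t)/R$ for $x>0$. Therefore
$$|P(t)|,\,|Q(t)|\lesssim G(t),\qquad\text{and}\qquad P(t)+Q(t)\gtrsim G(t)\ \text{ if }R>R_N.\tag{2}$$
Summation or integration by parts gives
$$I_s(t+1)=e^s\Bigl(G(t)-\sigma_s\int_0^1e^{-sx}G(t+x)\,dx\Bigr).\tag{3}$$

**Lemma 6.** *If $B$ is one-sided and $t\ge1$, then $Q(t)\ge-G(t)/\lfloor t\rfloor$.*

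*Proof.* By (3), Lemma 5 and $\sigma\le1$, we have $e^{-\alpha j}Q(j)\ge H(j-1)-H(j)$ for integers $j\ge1$. Sum over $j\le\lfloor t\rfloor$ and use (1). This gives $\lfloor t\rfloor e^{-\alpha t}Q(t)\ge-H(t)$. ∎

Write $Z(x)=e^{\alpha(1+h-x)}$ for the kernel of $Q$. Then $Z(x)e^{\alpha x}/R=\sigma$, and the substitution $x\mapsto1+h-x$ gives
$$\Psi(c)=\int_0^1\max\{Z(x),\sigma c\}\,dx=\int_0^1Z(x)\max\{1,\;ce^{\alpha x}/R\}\,dx.\tag{4}$$

For the rest of this section let $R>R_N$. Then $\sigma C_*<e^\alpha$, since otherwise $\Psi(C_*)=\sigma C_*<C_*$. Equivalently, $e^{\alpha h}/R<1/C_*$.

We fix a step $d$. For finite $N$, take $d=h$. For $N=\infty$, take $d\in(0,\frac12]$ with $e^{2\alpha d}/R<1/C_*$. In both cases
$$e^{\alpha d}/R<1/C_*,\tag{5}$$
and the points $x\ge d$ carry at least half of the measure of $\mathbb T\cap(0,1]$.

**Lemma 7.** $e^{-\alpha t}P(t+1)\asymp H(t+d)-H(t)\asymp H(t+1)-H(t)$.

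*Proof.* Evaluating the geometric sum or integral and using $r(\alpha)=r(\beta)$ gives $\sigma_\beta\int_0^1e^{(\alpha-\beta)x}dx=1$. So (3) becomes
$$e^{-\alpha t}P(t+1)=e^\beta\sigma_\beta\int_0^1e^{(\alpha-\beta)x}\bigl(H(t+x)-H(t)\bigr)dx.$$
Since $H$ is nondecreasing, this is $\gtrsim H(t+d)-H(t)$ and $\lesssim H(t+1)-H(t)$. To close the chain, note that
$$G(t+d)-G(t)\ge\frac1R\int_0^dG(t+1+x)\,dx\ge e^{\alpha t}(e^{\alpha d}-1)H(t+1).$$
This rearranges to $H(t+d)-H(t)\ge(1-e^{-\alpha d})\bigl(H(t+1)-H(t)\bigr)$. ∎

The exponent $\theta$ enters through the function $\omega(y)=\Psi(C_*+y)-C_*$, which is nondecreasing and unbounded on $y\ge 0$. By the definition of $\Psi$, its behaviour near $0$ is as follows: it vanishes if $\theta=0$, it is $\asymp y^2$ if $\theta=\frac12$, and it is $\asymp y$ if $\theta=1$. Hence there are constants $c_1,c_2>0$ such that, for all $\delta\in(0,1]$,
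$$\omega(c_1\delta^\theta)\le\delta,\qquad\text{and}\qquad\omega(y)\le\delta\ \Longrightarrow\ y\le c_2\delta^\theta.\tag{6}$$

## 4. Proof of Theorem 1

**Lower bound.** Suppose a strategy of robustness at most $R$ has expected cost at most $Cu$ on the target $u$. Take its profile, and put $t=\tau(u)$ and $c=G(t)/u\le C$. For $x>0$, Lemmas 4 and 5 give
$$B(t+x)\ge\max\{u,\;e^{\alpha x}G(t)/R\}.\tag{7}$$
By (4), $Q(t)\le u\,(c-\Psi(c))$. The function $c-\Psi(c)$ is nondecreasing, so for large $u$ Lemma 6 yields $C-\Psi(C)\ge-C/\lfloor t\rfloor$.

An algorithm of consistency below $C$ has such a strategy for every $u$. Letting $u\to\infty$ gives $\Psi(C)\le C$, so $C\ge C_*$.

**Upper bound.** We use the following construction here and in Section 5.

**Lemma 8.** *Let $V\ge0$ be measurable with $V=1$ on $(0,1]$, and let $\bar B\ge V$ be a robust two-sided profile. There is a robust two-sided profile $B\le\bar B$ with $B=\max\{V,G/R\}$. If $V(t+T)=wV(t)$ for all $t$, the same holds for $B$.*

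*Proof.* Put $B_0=V$ and $B_{n+1}=\max\{V,G_n/R\}$, where $G_n(t)=\int_{-\infty}^{t+1}B_n$. By induction the sequence is nondecreasing, is bounded by $\bar B$, and inherits the scaling relation. By monotone convergence its limit satisfies the equation. The equation propagates positivity from $(0,1]$ to all of $\mathbb T$. ∎

It suffices to find a profile as in Lemma 4(a) with $B\ge1$ on $(0,1]$ and $G(0)=C_*$. On advice $u$ we then use the profile $uB$. If $R=R_N$, take $B(t)=e^{\alpha(t-h)}$.

Now let $R>R_N$. The minimum of two robust profiles is robust, so
$$B^\circ(t)=\min\{e^{\alpha t},e^{\beta t}\}$$
is robust. Apply Lemma 8 with $V=\mathbf 1_{(0,1]}$ and $\bar B=B^\circ$. The resulting profile tends to $0$ at $-\infty$, and it tends to $\infty$ at $+\infty$ by Lemma 5. It satisfies $G\le RB^\circ$, and $D=0$ outside $(0,1]$.

By (1) and (2), $e^{-\alpha t}Q(t)$ is constant for $t\le0$ and tends to $0$ at $-\infty$. Hence $Q(0)=0$. Likewise $e^{-\beta t}P(t)$ is constant for $t\ge1$ and tends to $0$ at $+\infty$, so $P(1)=0$.

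By Lemma 7, $G(x)=e^{\alpha x}G(0)$ on $[0,1]$. By (4), the equation $Q(0)=0$ now reads $G(0)=\Psi(G(0))$. So $G(0)=C_*$. ∎

## 5. Theorem 2: the upper bound

Let $K$ be large, put $\delta=1/K$, and let $A\ge2$ be a constant to be chosen. Let $T\in\mathbb T$ be least with $e^{(\beta-\alpha)T}\ge A\delta^{-1-\theta}$, and put $w=e^{\alpha T}/\delta$. Then $T\ge1$, and
$$e^{\alpha T}/w=\delta\le\tfrac12,\qquad we^{-\beta T}\le\delta^\theta/A\le\tfrac12 .$$
Define
$$V=\sum_{i\in\mathbb Z}w^i\,\mathbf 1_{(iT,\,iT+1]},\qquad\bar B(t)=\sum_{i\in\mathbb Z}w^iB^\circ(t-iT).$$
The second series converges geometrically in both directions, and $\bar B(0)\le3$. It is robust by linearity, and $\bar B\ge V$.

Lemma 8 gives a robust profile $B=\max\{V,G/R\}$ such that $B(t+T)=wB(t)$, $G(0)\le3R$, and $D=0$ on $(1,T]$. By the scaling relation and (1),
$$wQ(0)=Q(T)=e^{\alpha(T-1)}Q(1),\qquad wP(0)=P(T)=e^{\beta(T-1)}P(1).$$
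By (2) and Lemma 5, $|Q(1)|$ and $|P(0)|$ are $O(1)$, with constants independent of $A$. Therefore
$$Q(0)\lesssim\delta,\qquad P(1)\lesssim\delta^\theta/A.$$
By Lemma 7 we can fix $A$ so that $y:=H(1)-H(0)\le c_1\delta^\theta$.

Put $c=G(0)$. On $(0,1]$ we have $B(x)\le\max\{1,(c+y)e^{\alpha x}/R\}$, so (4) gives $c\le Q(0)+\Psi(c+y)$. If $c>C_*$, the Lipschitz bound on $\Psi$ gives
$$\Psi(c+y)\le C_*+\omega(y)+\sigma(c-C_*).$$
Since $\omega(y)\le\delta$ by (6) and $\sigma<1$, we conclude that $c\le C_*+O(1/K)$.

The algorithm uses the $K$ profiles $w^{j/K}B$ for $0\le j<K$. Each gives a strategy of robustness at most $R$ by Lemma 4(a). Given $u$, choose integers $i$ and $0\le j<K$ such that $v=w^{i+j/K}$ satisfies $u\le v<uw^{1/K}$. The advice is $j$.

Profile $j$ is at least $v$ on $(iT,iT+1]$, so its expected cost on $u$ is at most $cv$. The consistency is therefore at most $cw^{1/K}$. Finally,
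$$\ln w=\Bigl(1+\frac{(1+\theta)\alpha}{\beta-\alpha}\Bigr)\ln K+O(1)=\Lambda\ln K+O(1).$$
Hence $cw^{1/K}\le C_*(1+\Lambda\ln K/K)+O(1/K)$. ∎

## 6. Theorem 2: the lower bound

Let $N\ge2$, so that $2d\le1$. Fix a strategy of robustness at most $R$, with $B$ and $\tau$ as in Lemma 4(b). Let $\varepsilon>0$ be sufficiently small in terms of $R$ and $N$. Call a target $u$ *good* if
$$G(\tau(u))\le C_*e^\varepsilon u\qquad\text{and}\qquad\tau(u)\ge1+\varepsilon^{-2}.$$
We will show that good targets are sparse on the logarithmic scale.

For a good $u$ with $t=\tau(u)$, we have $G(t)\asymp u$, and $Q(t)\ge-\varepsilon^2G(t)$ by Lemma 6. For $x\in(0,1]$ put
$$b(x)=\frac{B(t+x)}{G(t)},\qquad b_*(x)=\max\Bigl\{\frac1{C_*},\frac{e^{\alpha x}}R\Bigr\},$$
and define the *deficit*
$$\Delta(u)=\varepsilon^2+\int_0^1\Bigl(\frac1{C_*}-b(x)\Bigr)_+dx .$$
By (7), $b(x)\ge\max\{e^{-\varepsilon}/C_*,\,e^{\alpha x}/R\}$. In particular $\varepsilon^2\le\Delta(u)\lesssim\varepsilon$.

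**Lemma 9 (stability).** *Let $u$ be good, $t=\tau(u)$ and $\Delta=\Delta(u)$. Then:*

*(a) $Q(t)\lesssim\Delta\,G(t)$ and $\int_0^1|b-b_*|\lesssim\Delta$;*

*(b) $P(t+1)\lesssim\Delta^\theta G(t)$;*

*(c) $Q(t+d)\gtrsim G(t)$.*

*Proof.* (a) By (4), $\int_0^1Zb_*=1$. Hence
$$-\varepsilon^2\le\frac{Q(t)}{G(t)}=\int_0^1Z\,(b_*-b)_+-\int_0^1Z\,(b-b_*)_+ .$$
We have $Z\asymp1$ and $(b_*-b)_+\le(1/C_*-b)_+$. So the first integral is $O(\Delta)$, and then so is the second.

(b) Write $H(t+d)=(1+z)H(t)$. For $x\ge d$, robustness gives $b(x)\ge(1+z)e^{\alpha x}/R$. By (4),
$$\omega(C_*z)=\int_0^1\bigl(\sigma C_*(1+z)-\max\{Z(x),\sigma C_*\}\bigr)_+dx .$$
The integrand is nondecreasing in $x$, so the points $x\ge d$ contribute at least half of the integral. At those points the integrand is at most $C_*Z\,(b-b_*)_+$. Thus $\omega(C_*z)\lesssim\Delta$ by (a), and $z\lesssim\Delta^\theta$ by (6). Lemma 7 gives $P(t+1)\lesssim z\,G(t)$.

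(c) For $x\in(0,d]$, Lemma 5 and robustness give $G(t+x)\le e^{-\alpha d}RB(t+x+d)$. Therefore
$$D(t+x)\ge R\,G(t)\bigl(b(x)-e^{-\alpha d}b(x+d)\bigr).$$
Here we use $2d\le1$; this is the step that fails for $N=1$. By (5),
$$b_*(x)-e^{-\alpha d}b_*(x+d)\ge\frac1{C_*}-\max\Bigl\{\frac{e^{-\alpha d}}{C_*},\frac{e^{\alpha d}}R\Bigr\}>0 .$$
Together with (a), this shows $\int_0^dD(t+x)\,dx\gtrsim G(t)$ for small $\varepsilon$. Now apply (1) and $Q(t)\ge-\varepsilon^2G(t)$. ∎

Call two good targets *near* if their $\tau$-values differ by less than $d$.

**Lemma 10 (long gaps).** *If $u<u'$ are good and not near, then*
$$\ln\frac{u'}u\ge\frac\beta{\beta-\alpha}\ln\frac1{\Delta(u')}+\frac{\theta\alpha}{\beta-\alpha}\ln\frac1{\Delta(u)}-O(1).$$

*Proof.* Put $t=\tau(u)$, $t'=\tau(u')$, $n=t'-t\ge d$ and $g=G(t')/G(t)$. Note that $g\asymp u'/u$.

By (1) and Lemma 9(c), $Q(t')\gtrsim e^{\alpha n}G(t)$. By Lemma 9(a) applied to $u'$, $Q(t')\lesssim\Delta(u')G(t')$. Hence
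$$g\gtrsim e^{\alpha n}/\Delta(u').\tag{8}$$
In particular $g\gtrsim1/\varepsilon$, which forces $n\ge1$ by Lemma 5.

Since $Q(t')\lesssim\varepsilon G(t')$, (2) gives $G(t')\lesssim P(t')$. By (1), $P(t')\le e^{\beta(n-1)}P(t+1)$. So Lemma 9(b) gives
$$g\lesssim e^{\beta n}\Delta(u)^\theta.\tag{9}$$
Raise (8) to the power $\beta$ and (9) to the power $\alpha$, and divide. This yields $g^{\beta-\alpha}\gtrsim\Delta(u')^{-\beta}\Delta(u)^{-\theta\alpha}$. ∎

**Lemma 11 (short clusters).** *If $u\le u'$ are good and near, then $\tau(u')-\tau(u)\lesssim\varepsilon$ and*
$$\ln(u'/u)+\Delta(u)\le\varepsilon+O(\varepsilon^2).$$

*Proof.* Define $t,t',n$ as before, let $b$ be the function associated with $u$, and put $\eta=\ln(u'/u)$.

For finite $N$ we have $n=0$. For $N=\infty$, the function $b$ is nondecreasing and $b_*=1/C_*$ on $(0,2d]$. Lemma 9(a) then gives
$$b(d)\le\frac1d\int_d^{2d}b\le\frac1{C_*}+O(\varepsilon).$$
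Since $t+d>t'$, we have $u'\le B(t+d)$. So
$$e^{\alpha n}G(t)\le G(t')\le C_*e^\varepsilon u'\le(1+O(\varepsilon))\,G(t),$$
and $n\lesssim\varepsilon$.

In both cases $b(x)\ge e^{\eta-\varepsilon}/C_*$ for $x>n$, and $b(x)\ge e^{-\varepsilon}/C_*$ for all $x$. Since $C_*\ge1$,
$$\Delta(u)\le\varepsilon^2+n\varepsilon+(\varepsilon-\eta)_+ .$$
This proves the claim if $\eta\le\varepsilon$.

If $\eta>\varepsilon$, the same bound gives $\Delta(u)\lesssim\varepsilon^2$. By (5), $b-b_*\ge(\eta-\varepsilon)/C_*$ on $(n,d]$, a set of measure at least $d/2$. Lemma 9(a) then gives $\eta-\varepsilon\lesssim\varepsilon^2$. ∎

**Counting.** By Lemma 11, the $\tau$-values of near targets differ by less than $d/2$. So nearness is an equivalence relation on good targets. Since $\tau$ is monotone, the classes are linearly ordered. By Lemma 10 they are separated by factors of at least $2$, so we can list them as $J_1<J_2<\cdots$.

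Choose $u_i\in J_i$ with $u_i\le e^{\varepsilon^2}\inf J_i$. Put $\Delta_i=\Delta(u_i)$ and $\eta_i=\ln(\sup J_i/\inf J_i)$. Lemma 11 gives
$$\eta_i+\Delta_i\le\varepsilon+O(\varepsilon^2).\tag{10}$$
Sum Lemma 10 over consecutive classes, using $\Delta_i\ge\varepsilon^2$ for the two end terms:
$$\ln u_m\ge\sum_{i\le m}\Bigl(\Lambda\ln\frac1{\Delta_i}-O(1)\Bigr)-O\Bigl(\ln\frac1\varepsilon\Bigr).$$
The function $x-\Lambda\ln x$ is bounded below on $x>0$. Taking $x=K\Delta_i$ gives $\Lambda\ln(1/\Delta_i)\ge\Lambda\ln K-K\Delta_i-O(1)$. With (10), we obtain
$$\ln u_m\ge\sum_{i\le m}\Bigl(K\eta_i+\Lambda\ln K-K\varepsilon-O(1+K\varepsilon^2)\Bigr)-O\Bigl(\ln\frac1\varepsilon\Bigr).$$

Now set $\varepsilon=(\Lambda\ln K-A')/K$, where $A'$ is a sufficiently large constant. For large $K$, this $\varepsilon$ is positive and small, and $K\varepsilon^2\le1$. Each summand is then at least $K\eta_i+1\ge(K+1)\eta_i$.

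Apply this with $J_m$ the last class meeting $[1,e^y]$, if there is one. The logarithms of the good targets in $[1,e^y]$ are covered by intervals of total length at most
$$\frac{y+O(\ln(1/\varepsilon))}{K+1}.$$

Suppose an algorithm with $K$ advice values had robustness at most $R$ and consistency at most $C_*e^\varepsilon$. Then every sufficiently large target would be good for one of its $K$ strategies. But their good targets together have upper logarithmic density at most $K/(K+1)<1$, a contradiction. Therefore
$$C(R;N,K)\ge C_*e^\varepsilon\ge C_*\Bigl(1+\frac{\Lambda\ln K-A'}K\Bigr).$$
This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

**Upper bound.** For $s\in[\alpha,\beta]$, use the robust profiles $B_j(t)=e^{s(t+jh/K)}$ for $0\le j<K$. Given $u$, choose $j$ and $t$ with $u\le B_j(t+h)\le ue^{sh/K}$. By Lemma 4(a), the expected cost is at most
$$r(s)B_j(t)\le u\,e^{s(1+h/K)}/\sigma_s .$$

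**Lower bound.** Suppose that $\Gamma>Re^{-\alpha h}$ and that some algorithm of robustness at most $R$ has consistency below $\Gamma$. Choose an upper bound $C$ on its consistency with $Re^{-\alpha h}\le C<\Gamma$.

For each of its strategies, the targets with $\tau(u)=t$ and expected cost at most $Cu$ lie in $[G(t)/C,\,B(t+h)]$. The logarithmic length of this interval is
$$\lambda(t)=\ln\frac{C\,B(t+h)}{G(t)}\ge\ln\frac{Ce^{\alpha h}}R\ge0 .$$
These intervals, over all $K$ strategies, cover $[1,e^y]$. So for one of the strategies, writing $\tau(e^y)=nh$,
$$\sum_{i=0}^n\lambda(ih)\ge y/K.\tag{11}$$

For this strategy put $g_i=\ln\bigl(F(ih)/F(ih-h)\bigr)$ for $i\ge2$. The proof of Lemma 5 gives $g_i\ge\alpha h$, and robustness gives $g_i\le\ln(NR)$. Let $sh$ be the mean of $g_2,\dots,g_n$.

By construction $B(nh)<e^y\le G(nh)\le RB(nh)$. Also $h\le F(h)\le R$. Hence $y=nsh+O(1)$.

The function $\varphi(g)=\ln\bigl((1-e^{-g})/h\bigr)$ is concave. For $i\ge2$,
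$$\lambda(ih-h)=\ln C+\varphi(g_i)-\sum_{j=1}^{N-1}g_{i+j},\qquad 0\le\ln\frac{RB(ih)}{G(ih)}=\ln R+\varphi(g_i)-\sum_{j=1}^Ng_{i+j}.$$
Average both relations over $i$, and apply Jensen's inequality and (11):
$$\frac{sh}K\le\ln C+\varphi(sh)-(1-h)s+O(1/n),\qquad0\le\ln R+\varphi(sh)-s+O(1/n).$$
Let $y\to\infty$ and pass to a limit point $s$. The second inequality says $r(s)\le R$, so $s\in[\alpha,\beta]$. The first says $C\ge e^{s(1+h/K)}/\sigma_s\ge\Gamma$, a contradiction.

At $R=R_N$ we have $\Gamma=(1+h)^{N+1/K}>(1+h)^N=Re^{-\alpha h}$. By continuity the strict inequality persists for slightly larger $R$. ∎

## 8. List update has no tradeoff

Consider list update on $m$ items in the standard cost model. As in [1], $m$ is fixed and competitive ratios allow an additive constant independent of the request sequence.

The best tradeoff we know of for constant-size advice is that of [1]. With two bits it achieves consistency $r$ and robustness $2+\frac{10-3r}{9r-5}$ for $r\in[5/3,2]$. We show that with a larger constant amount of advice, neither ratio needs to be sacrificed. The proof uses phase restarts, as in [8], and a standard exponential potential.

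**Theorem 12.** *Suppose there are a randomized $c$-competitive algorithm (against oblivious adversaries) and a deterministic $c'$-competitive algorithm, with $c\le c'\le2$. For every $\varepsilon\in(0,1)$ there is a deterministic algorithm with consistency $c+\varepsilon$ and robustness $c'+\varepsilon$ whose number of advice bits is independent of the request sequence. If the randomized algorithm is uniform over $M$ deterministic algorithms, then $\log_2M+2\log_2(1/\varepsilon)+O(1)$ bits suffice.*

*Proof.* *Phases.* Fix a large integer $L$. Cut the input online into phases, ending a phase as soon as its offline cost from the best starting list reaches $L$. A phase has at most $L$ requests, and its offline cost from the initial list is at most $L+2m^2$. An input with $n$ complete phases has $\mathrm{OPT}\ge nL$. To *run* an algorithm on a phase, we restore the initial list, at cost at most $m^2$, and start the algorithm afresh.

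There are finitely many possible phases. By the law of large numbers there are deterministic algorithms $A_1,\dots,A_M$ whose average cost on every phase is at most $1$ more than the expected cost of the randomized algorithm. If that algorithm is already uniform over $M$ algorithms, we use those. Let $A_0$ be the $c'$-competitive algorithm.

Measure costs in units of $L$, and put $a=c'+\varepsilon$. For $L$ large, on every complete or incomplete phase, running $A_0$ costs at most $a$. Running $A_1,\dots,A_M$ costs at most $c+\varepsilon\le a$ on average, so each costs at most $Ma$.

*The algorithm.* Put $J=\lceil1/\varepsilon\rceil$. We simulate $K=MJ^2$ copies, and the advice names the copy to follow. Unused advice strings name the first copy.

Let $y_j$ be the cost of copy $j$ so far. At the start of each phase, sort the copies by decreasing $y_j$ and divide them into $J^2$ consecutive blocks of size $M$. All copies in the first $J$ blocks run $A_0$. In each remaining block, the $M$ copies run $A_1,\dots,A_M$, one each.

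*Consistency.* The average cost of a copy in a phase is at most $c+\varepsilon+a/J$. So the best copy has ratio $c+O(\varepsilon)$.

*Robustness.* Choose $\lambda>0$ with $e^{\lambda x}\le1+(1+\varepsilon)\lambda x$ on $[0,Ma]$. At the start of a phase, give copy $j$ the weight $w_j=e^{\lambda y_j}$. Let $W_1\ge W_2\ge\cdots$ be the total weights of the blocks, and put $\Phi=\sum_iW_i$. Let $x_j$ be the cost of copy $j$ in this phase.

A block $i\le J$ contributes at most $aW_i$ to $\sum_jw_jx_j$. In a block $i>J$ every weight is at most $W_{i-1}/M$, so that block contributes at most $aW_{i-1}$. Hence
$$\sum_jw_jx_j\le a(\Phi+W_J)\le a(1+\varepsilon)\Phi .$$
So each phase multiplies $\Phi$ by at most $\exp\bigl(\lambda a(1+\varepsilon)^2\bigr)$. At the end every copy satisfies
$$y_j\le a(1+\varepsilon)^2(n+1)+\lambda^{-1}\ln K,$$
and thus has ratio $c'+O(\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎

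Theorem 12 has three consequences.

* COMB is $1.6$-competitive [9] and Move-to-Front is $(2-1/m)$-competitive [10]. So consistency $1.6+\varepsilon$ and robustness $2$ are achievable together, with advice depending only on $m$ and $\varepsilon$.
* The costs of Timestamp, MTF-Even and MTF-Odd sum to at most $5\,\mathrm{OPT}$, up to an additive constant [11]. So $(5/3+\varepsilon,\,2+\varepsilon)$ is achievable with $2\log_2(1/\varepsilon)+O(1)$ bits, independently of $m$.
* The robustness of a deterministic algorithm cannot beat the optimal deterministic ratio. Mikkelsen [8] showed that for list update, even trusted advice of sublinear size cannot beat the optimal randomized ratio. Theorem 12 approaches both limits at once, so it is optimal up to $\varepsilon$ among deterministic algorithms with sublinear advice.
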